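\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rigorous limits on the universality of the Efimov three-body parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The approximate universality of the Efimov three-body parameter is attributed, on numerical evidence, to the suppression of the pair wave function at short distances. We establish rigorously what this suppression does and does not imply for three identical bosons with a local potential at its first $s$-wave resonance. For every single-well potential, the ground-state binding wave number obeys $2/(7r_e)<\kappa_*\le\Lambda/(2\sqrt2)$. Here $r_e$ is the effective range and $\Lambda$ measures the steepness of the zero-energy pair wave function. For an infinite-dimensional family of van der Waals potentials, this confines $\kappa_*$ to less than one Efimov period. We then prove that the pair wave function by itself constrains the trimers from one side only. As it approaches a given function, the possible limits of each binding wave number fill exactly a half-line. A bound on the well depth restores a unique limit. Suppression alone therefore does not make the three-body parameter universal.
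\end{abstract}

\section{Introduction}

Ultracold gases have turned the Efimov effect \cite{Efimov} into a subject of precision measurement, and they have produced a regularity that zero-range theory does not contain. That theory leaves the three-body parameter (3BP) free within a period $e^{\pi/s_0}\approx22.7$. Experiments near broad Feshbach resonances nevertheless find nearly the same 3BP in units of the van der Waals length $r_{\rm vdW}$ \cite{Berninger,Review}.

D'Incao, Wang, Esry and Greene \cite{DIncao,Wang} reproduced this regularity to within 15\% by solving the hyperspherical equations for several model potentials. They traced it to the small probability of finding two atoms close together, and proposed that any interaction with such a suppression has a universal 3BP. Their reference model, a hard core with a van der Waals tail, gives $\kappa_*=0.226(2)/r_{\rm vdW}$. Blume \cite{Blume} found $0.218$--$0.230$ for helium and Lennard-Jones potentials. Naidon, Endo and Ueda \cite{NEU1,NEU2} refined the picture with separable models. They argued that the zero-energy pair correlation determines the 3BP, and expected $\kappa_*r_e$ to lie between $0.4$ and $0.8$ for most physical interactions.

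All of this rests on numerical solutions for selected potentials. The exact 3BP of Ref.~\cite{Gogolin} concerns narrow resonances, and the classical theorems on the Efimov effect \cite{Sobolev} count levels without locating them.

Here we treat whole classes of local potentials, with all partial waves and no adiabatic or separable approximation. Theorem~\ref{T1} gives explicit bounds on $\kappa_*$ for any repulsive core. Theorems~\ref{T2} and \ref{T3} show that the pair correlation determines the 3BP under a depth bound, and that in general it does not. Our results concern the first pole of the scattering length, where trimers are true bound states. This includes the reference model above and the shallowest Lennard-Jones model of Ref.~\cite{DIncao}. We do not treat potentials with deeper dimers, and our window is much wider than the 15\% found numerically.

The tools have a long history. Products of pair functions go back to Jastrow and to Jackson and Feenberg \cite{Jastrow}, and Bruch and Sawada \cite{Bruch} used them for three-boson inequalities. Our upper bound on $\kappa_*$ is a short application of the Hall--Post decomposition \cite{Hall}. It is also known that three-body binding can be changed at fixed two-body scattering by nonlocal transformations \cite{Polyzou}. To our knowledge, the lower bound and Theorems~\ref{T2} and \ref{T3} are new.

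\section{Theoretical background}

We set $\hbar=m=1$ and remove the center of mass. The Hamiltonian is
\begin{equation}
H=-\tfrac12\Delta+V(x)+V(y)+V(z),
\end{equation}
where $\Delta=\sum_i\nabla_i^2$ and $x,y,z$ are the interparticle distances. We consider symmetric states with $J^\pi=0^+$. These are functions on the cone $\mathcal C$ defined by the triangle inequalities, with volume element $xyz\,dx\,dy\,dz$ up to a constant. On them,
\begin{equation}
\Delta=\sum\Big(2\partial_x^2+\frac4x\partial_x+2c_{xy}\partial_x\partial_y\Big),\qquad c_{xy}=\frac{x^2+y^2-z^2}{2xy},
\label{Lap}
\end{equation}
where $\sum$ runs over cyclic permutations.

The potential may have a hard core of radius $r_c\ge0$. It is continuous for $r>r_c$ (and up to $r_c$ if $r_c>0$), bounded below, and $O(r^{-6})$ at infinity. We call $V$ \emph{resonant} if $u''=Vu$ has a solution with
\[
u(r_c)=0,\qquad u>0\ \text{ for } r>r_c,\qquad u(\infty)=1 .
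\]
We put $u=0$ inside the core. Since $V$ is bounded below, $u'$ is bounded near $r_c$. The pair correlation and the effective range are
\begin{equation}
\rho=u^2,\qquad r_e=2\int_0^\infty(1-\rho)\,dr .
\end{equation}

For a resonant potential, the scattering length is infinite, the pair Hamiltonian is nonnegative, and the essential spectrum of $H$ is $[0,\infty)$ \cite{CFKS}. We use the Friedrichs extension, with quadratic form $q$. Its min-max levels are denoted by $-\kappa_n^2$, $n=0,1,\dots$, and $\kappa_*=\kappa_0$ as in Ref.~\cite{DIncao}.

We call $V$ a \emph{single well} if it is nonnegative and nonincreasing on some interval $(r_c,r_1)$, possibly empty, and nonpositive beyond it. In this case $\ln u$ is concave. Indeed, $(\ln u)''=V-(u'/u)^2$ is clearly nonpositive for $r>r_1$. For $r<r_1$ we have $u'\ge0$, and so $u'(r)^2\ge2\int_{r_c}^rVuu'\ge V(r)u(r)^2$. Concavity and $u(\infty)=1$ then imply that $u$ is nondecreasing.

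The potential can be eliminated in favor of $\rho$. Let $\Pi=u(x)u(y)u(z)/(xyz)$ and $f=\rho/r^2$. The two-body equation and Eq.~(\ref{Lap}) give
\[
\Pi H\Pi=-\tfrac14\sum c_{xy}f'(x)f'(y)f(z)
=-\tfrac18\Delta\Pi^2+\tfrac14\sum(\nabla^2f)(x)f(y)f(z).
\]
For real $\Phi$, write $D=\Phi^2$, $G=\rho/r$ and $\mathcal G=G(x)G(y)G(z)$. Then $\|\Pi\Phi\|^2=\int_{\mathcal C}\mathcal GD\,dx\,dy\,dz$. Since $\nabla^2f=G''/r$,
\begin{equation}
q(\Pi\Phi)=\int_{\mathcal C}\Big\{\mathcal G\Big[\tfrac12|\nabla\Phi|^2-\tfrac18\Delta D\Big]+\tfrac14D\sum\partial_x^2\mathcal G\Big\}\,dx\,dy\,dz .
\label{Q1}
\end{equation}
If $\Phi$ has compact support in the interior of $\mathcal C$, integration by parts removes all derivatives of $\rho$:
\begin{equation}
q(\Pi\Phi)=\int_{\mathcal C}\mathcal G\Big[\tfrac12|\nabla\Phi|^2-\tfrac14\sum c_{xy}\partial_x\partial_yD-\tfrac12\sum\frac{\partial_xD}{x}\Big]dx\,dy\,dz .
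\label{Q2}
\end{equation}

We also need hyperradial trial functions. We use $t=x^2+y^2+z^2=3R^2$, so our $R$ differs from that of Ref.~\cite{DIncao} by a constant factor. Double integrals below run over the collinear configurations $x,y>0$, $z=s\equiv x+y$, on which $Y\equiv\rho(x)\rho(y)\rho(s)$.

\begin{lemma}\label{L1}
Let $\Phi=\Phi(t)$ be smooth, constant near $t=0$, and proportional to $t^{-1/2}$ at large $t$. Then
\begin{align}
q(\Pi\Phi)={}&\int_{\mathcal C}\mathcal G\big(6t\Phi'^2-3D'-\tfrac12tD''\big)\,dx\,dy\,dz
+\frac92\iint\frac{YD'}{s^2}\,dx\,dy-\frac94\,\mathcal F,\label{Q3}\\
\mathcal F={}&\iint\frac{\rho(x)}{x}\big[\rho'(y)\rho(s)-\rho(y)\rho'(s)\big]\frac{D}{s^2}\,dx\,dy .\nonumber
\end{align}
\end{lemma}

\begin{proof}
Since $|\nabla t|^2=12t$ and $\Delta t=36$, the square bracket in Eq.~(\ref{Q1}) equals $6t\Phi'^2-\frac32tD''-\frac92D'$. By symmetry, the last term of that equation is $\frac34\int DG''(x)G(y)G(z)$. Integrate it by parts twice over $|y-z|<x<y+z$. The volume term contains $\partial_x^2D=2D'+4x^2D''$, which symmetrizes to $2D'+\frac43tD''$. Adding the two contributions gives the first integral in Eq.~(\ref{Q3}).

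The endpoints are collinear configurations. Call the two shorter distances $x$ and $y$. The endpoint terms containing $D'$ carry the factor $x+y-s=0$. With $\omega=\rho'/\rho$, the others add up to $\frac34B$, where
\[
B=\iint\frac{YD}{xys}\Big[\omega(s)-\omega(x)-\omega(y)+\frac1x+\frac1y-\frac1s\Big]dx\,dy .
\]
Put $\chi_x=\big(\frac{3x}{2s}-1\big)\frac{D}{xys}$, and define $\chi_y$ likewise. Using $\partial_xt=2x+2s$, we find
\begin{align*}
\partial_x(Y\chi_x)+\partial_y(Y\chi_y)=\frac{YD}{xys}\Big[&\Big(\frac{3x}{2s}-1\Big)\omega(x)+\Big(\frac{3y}{2s}-1\Big)\omega(y)\\
&-\frac{\omega(s)}2+\frac1x+\frac1y-\frac1s\Big]-\frac{6YD'}{s^2}.
\end{align*}
This divergence integrates to zero because $\rho=O(r^2)$ at the origin. Subtracting it and using the symmetry $x\leftrightarrow y$ gives $B=-3\mathcal F+6\iint YD'/s^2$. \qed
\end{proof}

Finally, for any function $F$ of the hyperradius,
\begin{equation}
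\int_{\mathcal C}F(R)\,\frac{dx\,dy\,dz}{xyz}=\frac{\pi^2}{2}\int_0^\infty F(R)\,\frac{dR}{R}.
\label{ang}
\end{equation}
To see this, write $(x,y,z)=d\,(\sin\alpha,\sin\beta,\sin\gamma)$ in terms of the angles of the triangle. The Jacobian from $(\ln d,\alpha,\beta)$ to $(\ln x,\ln y,\ln z)$ has modulus $\sum\cot\alpha\cot\beta=1$. The angles fill an area $\pi^2/2$, and $R/d$ depends only on them.

\section{Universality of the three-body parameter and its limits}

We begin with bounds that hold for any shape of the core. Let $\Lambda\le\infty$ be the least constant such that $u''+\Lambda u'\ge0$. It is the fastest rate at which the slope of the pair wave function decays.

\begin{theorem}\label{T1}
Let $V$ be resonant with $\ln u$ concave, as it is for every single well. Then
\begin{equation}
\frac{2}{7r_e}<\kappa_*\le\frac{\Lambda}{2\sqrt2}.
\label{main}
\end{equation}
\end{theorem}

\begin{proof}
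\emph{Lower bound.} Choose the unit of length so that $\int_0^\infty(1-\rho)\,dr=1$, that is, $r_e=2$. Take
\[
D=\min(1,200/t),\qquad T=q(\Pi\Phi)+\tfrac1{49}\|\Pi\Phi\|^2 .
\]
It suffices to show that $T<0$. Lemma~\ref{L1} applies after smoothing the kink and passing to the limit. We estimate its three terms in turn.

First, with $\Theta$ the unit step function,
\[
6t\Phi'^2-3D'-\tfrac12tD''=\frac{700}{t^2}\,\Theta(t-200)+\tfrac12\delta(t-200)\ge0 .
\]
Since $\rho\le1$, Eq.~(\ref{ang}) bounds the contribution of this term by $\frac{\pi^2}2\cdot\frac9{1600}$. For the norm, log-concavity and monotonicity give
\[
\rho(x)\rho(y)\rho(z)\le\rho\Big(\frac{x+y+z}{3}\Big)^3\le\rho(R)^3,
\]
so $\|\Pi\Phi\|^2\le\frac{\pi^2}2\int\rho(R)^3D\,dR/R$.

Second, the term containing $YD'$ is nonpositive and can be dropped.

Third, fix $x>r_c$ and consider $\nu_x(y)=\rho(y)/\rho(x+y)$. By log-concavity, $\nu_x$ increases from 0 to 1, so it is a probability distribution function. Its mean is at most 1, because $\nu_x\ge\rho$. The bracket in $\mathcal F$ equals $\rho(s)^2\nu_x'(y)$, which is at least $\rho(x)^2\nu_x'(y)$. On collinear configurations $t\le2s^2$, so
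\[
\frac D{s^2}\ge\min\Big(\frac1{s^2},\frac{100}{s^4}\Big)\ge K(s)\equiv\max\Big(\frac1{s^2}-\frac1{400},\,0\Big).
\]
The last step follows from $(10/s^2-1/20)^2\ge0$. The function $K$ is convex and nonincreasing, and Jensen's inequality yields
\[
\mathcal F\ge\int_0^\infty\rho(x)^3K(x+1)\,\frac{dx}x .
\]

The three-body problem has now been reduced to one dimension:
\begin{equation}
\begin{split}
T&\le\frac{9\pi^2}{3200}-\int_0^\infty\rho^3g\,dx,\\
g(x)&=\frac1x\Big[\frac94K(x+1)-\frac{\pi^2}{98}\min\Big(1,\frac{200}{3x^2}\Big)\Big].
\end{split}
\label{T}
\end{equation}
Let $g_2=g(2)=\frac12\big(\frac14-\frac9{1600}-\frac{\pi^2}{98}\big)$, which exceeds $0.07183$.

On $(0,2]$ the product $x(x+1)^2g$ is decreasing. Hence $g\ge g_2/c^2$ there, where $c(x)^2=x(x+1)^2/18$. The arithmetic-geometric mean inequality gives $\rho^3/c^2+2c\ge3\rho$, and therefore
\[
\rho^3g\ge g_2(3-2c)-3g_2(1-\rho)\qquad(x\le2).
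\]

For $x\ge2$ we have $g\le g_2$. Indeed, $xg$ decreases up to $x=\sqrt{200/3}$, and $g<0.004$ beyond that point. We use $\rho^3\ge1-3(1-\rho)$ where $g\ge0$, and $\rho\le1$ where $g<0$. This gives
\[
\rho^3g\ge g-3g_2(1-\rho)\qquad(x\ge2).
\]

Since $\int_0^2c\,dx=44/45$ and $\int_0^\infty(1-\rho)\,dx=1$, the dependence on the potential disappears:
\begin{align*}
\int_0^\infty\rho^3g\,dx&\ge\frac{47}{45}g_2+\int_2^\infty g\,dx\\
&=\frac{47}{45}g_2+\frac94\Big(\ln\frac{57}{40}-\frac{17}{60}-\frac1{400}\ln\frac{19}2\Big)-\frac{\pi^2}{196}\Big(1+\ln\frac{50}3\Big)\\
&>0.0750+0.1467-0.1921=0.0296 .
\end{align*}
As $9\pi^2/3200<0.0278$, Eq.~(\ref{T}) gives $T<0$. Thus $\kappa_*>1/7=2/(7r_e)$.

\emph{Upper bound.} In the center-of-mass frame, $H$ is the sum over pairs of $\frac23(-\nabla_{ij}^2+\frac32V)$, where $\nabla_{ij}$ acts on the relative coordinate \cite{Hall}. Put $k=\Lambda/4$ and $\psi=ue^{-kr}$. Then
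\[
-\psi''+\tfrac32V\psi=\tfrac12(u''+\Lambda u')e^{-kr}-k^2\psi\ge-k^2\psi .
\]
The existence of this positive supersolution implies $-\nabla^2+\frac32V\ge-k^2$ \cite{CFKS}. Therefore $H\ge-2k^2=-\Lambda^2/8$. \qed
\end{proof}

For atoms, Eq.~(\ref{main}) can be expressed through $r_{\rm vdW}=C_6^{1/4}/2$ and the size of the core.

\begin{corollary}\label{C1}
Let $V=-C_6\,\eta(r)/r^6$ outside the hard core (if any) be resonant, where $\eta$ is any nondecreasing function tending to 1. Let $r_1=\inf\{r>r_c:\eta(r)>0\}$. Then
\begin{equation}
\frac{0.099}{r_{\rm vdW}}<\kappa_*<\frac{1.77}{r_1}.
\end{equation}
All such potentials with $r_1\ge0.8\,r_{\rm vdW}$ thus have $\kappa_*r_{\rm vdW}$ in one fixed interval that is narrower than an Efimov period.
\end{corollary}

\begin{proof}
The potential is a single well. Take $r_{\rm vdW}=1$. The pure tail has the solution $u_0=\Gamma(5/4)\sqrt r\,J_{1/4}(2/r^2)$, for which $2\int_0^\infty(1-u_0^2)\,dr=2.78947$ \cite{NEU2}. The first zero of $J_{1/4}$ exceeds $2.78$, so the outermost node $r_0$ of $u_0$ obeys $r_0^4<0.518$.

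For $r>\max(r_c,r_0)$, the Wronskian $u'u_0-uu_0'$ is nondecreasing and vanishes at infinity. Hence $u/u_0$ decreases to 1. This forces $r_c\le r_0$ and gives $u\ge u_0$ for $r>r_0$. The bound $J_{1/4}(\xi)^2\le2/(\pi\xi)$ \cite{Watson} now yields
\[
r_e\le2.78947+2\int_0^{r_0}u_0^2\,dr\le2.78947+\frac{\Gamma(5/4)^2r_0^4}{2\pi}<2.86 .
\]

For $r>r_1$, the monotonicity of $\eta$ and $u$ gives $u'(r)=-\int_r^\infty Vu\ge-ru''(r)/5$. For $r<r_1$, both $u'$ and $u''$ are nonnegative. Thus $\Lambda\le5/r_1$, and Theorem~\ref{T1} applies. \qed
\end{proof}

This family contains the Lennard-Jones potential and the hard-wall model, for which $r_1=r_0\approx0.85\,r_{\rm vdW}$. The computed values of Refs.~\cite{Wang,Blume} exceed the lower bound by a factor of about 2.3.

The lower bound in Eq.~(\ref{main}) involves only the amount of suppression, measured by $r_e$. The upper bound involves derivatives of $u$. The next two theorems show that this asymmetry belongs to the problem itself. Weak convergence below means convergence against continuous functions of compact support in $(0,\infty)$.

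\begin{theorem}\label{T2}
Let $V_j$ and $V$ be resonant, and fix $n$.

(a) If $\rho_j\to\rho$ weakly, then $\liminf_j\kappa_n(V_j)\ge\kappa_n(V)$.

(b) Suppose that $u_j\to u$ locally uniformly, that $V$ has no hard core, and that $V_j\ge-A(1+r)^{-6}$ with $A$ independent of $j$. Then $\kappa_n(V_j)\to\kappa_n(V)$.
\end{theorem}

\begin{proof}
(a) Collinear configurations have codimension two, and hence zero capacity. The functions $\Pi\Phi$, with $\Phi$ symmetric, $C^2$, and compactly supported in the interior of $\mathcal C\cap\{x,y,z>r_c\}$, are therefore dense in the form domain of $H$. Choose an $(n+1)$-dimensional space of them whose largest Rayleigh quotient is arbitrarily close to $-\kappa_n(V)^2$.

Use $\Pi_j\Phi$ as trial functions for $V_j$. The products $\mathcal G_j$ converge weakly to $\mathcal G$, so Eq.~(\ref{Q2}) gives $q_j(\Pi_j\Phi)\to q(\Pi\Phi)$. The norms converge for the same reason. The min-max principle proves the claim.

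(b) By (a), it suffices to consider a subsequence with $\kappa_n(V_j)\to\kappa>0$ and prove $\kappa_n(V)\ge\kappa$. Let $\Psi_j$ be any one of the first $n+1$ normalized eigenfunctions, with energy $E_j$. These functions are bounded in $H^1$ because $V_j\ge-A$.

They also cannot escape to infinity. Cover the region $R>L$ by three scale-invariant regions, in each of which two distances exceed $R/4$. The remaining pair has a nonnegative Hamiltonian. The localization formula \cite{CFKS} therefore gives $q_j\ge-C/L^2$ on functions supported in $R>L$, uniformly in $j$. Let $\zeta$ be a cutoff that vanishes for $R<L$ and equals 1 for $R>2L$. The eigenvalue equation gives $q_j(\zeta\Psi_j)=E_j\|\zeta\Psi_j\|^2+O(L^{-2})$, and so $\|\zeta\Psi_j\|^2=O(L^{-2})$. Along a further subsequence, $\Psi_j\to\Psi$ strongly in $L^2$ and weakly in $H^1$.

Since $u_j''\ge-Au_j$, the $u_j$ are locally convex up to a fixed quadratic term. Thus $u_j'\to u'$ almost everywhere and locally boundedly. It follows that $V_j=(u_j'/u_j)'+(u_j'/u_j)^2$ tends to $V$ as a distribution on $(0,\infty)$. The nonnegative measures $(V_j+A)\,dr$ then converge weakly.

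The probability density of a pair distance in the state $\Psi_j$ converges in $L^1$. By the $H^1$ bound, it also converges locally uniformly. Consequently $\Psi$ has finite potential energy, and $q(\Psi)\le\liminf q_j(\Psi_j)$. The same argument applies to linear combinations of the $n+1$ eigenfunctions. Their limits span an $(n+1)$-dimensional space on which $q\le-\kappa^2$. \qed
\end{proof}

Part (b) is a precise version of the mechanism proposed in Refs.~\cite{DIncao,NEU2}. It fails without the depth bound, and part (a) is then all that can be said.

\begin{theorem}\label{T3}
Fix $n$.

(a) Let $V_j$ be resonant, with $\rho_j\to\rho$ weakly. Suppose that near some $b>0$ the limit $\rho$ is $C^2$ up to $b$ from each side, and that $\rho(b+)>\rho(b-)$. Then $\kappa_n(V_j)\to\infty$.

(b) Let $V$ be resonant, and take any $b>r_c$, $\delta>0$ and $\kappa>\kappa_n(V)$. There is a resonant local potential $\widetilde V$, equal to $V$ for $|r-b|\ge\delta$, such that
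\[
e^{-\delta}u\le\widetilde u\le u,\qquad\kappa_n(\widetilde V)=\kappa .
\]
\end{theorem}

\begin{proof}
(a) Let $Q(\Phi)$ be the right-hand side of Eq.~(\ref{Q2}) evaluated with the limit $\rho$. Choose a compact interval $I\subset(b,\sqrt2\,b)$, close to $b$, on which $\rho$ is positive and $C^2$. For $z\in I$, the point $(b,b,z)$ lies inside $\mathcal C$ and has $c_{xy}>0$. Take nonzero smooth functions $\zeta_0,\dots,\zeta_n$ with disjoint supports in $I$.

Let $\chi_\epsilon(x,y)$ be a smooth radial logarithmic cutoff around $(b,b)$. It takes values in $[0,1]$, equals 1 near the center, and is supported in a disk of radius $\epsilon$. Its two-dimensional Dirichlet integral tends to zero with $\epsilon$. Define $\Phi_i$ as the sum of the three cyclic images of $\chi_\epsilon(x,y)\zeta_i(z)$. For small $\epsilon$, all these pieces have disjoint supports.

The norm of $\Phi_i$ and its gradient term in $Q$ vanish as $\epsilon\to0$. In the other terms of $Q$, move the derivatives from $D$ onto the coefficients. Bounded coefficients contribute $O(\epsilon^2)$, and those containing one delta function contribute $O(\epsilon)$. Only the product $\delta(x-b)\delta(y-b)$ in $\partial_x\partial_y\mathcal G$ and its cyclic images survive:
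\[
Q(\Phi_i)\longrightarrow-\frac34\big[G(b+)-G(b-)\big]^2\int_I\Big(1-\frac{z^2}{2b^2}\Big)G(z)\,\zeta_i(z)^2\,dz<0 .
\]
The Rayleigh quotient thus tends to $-\infty$ uniformly on the span of the $\Phi_i$. For each fixed $\epsilon$ we have $q_j(\Pi_j\Phi)\to Q(\Phi)$ on that span, and the norms also converge. The min-max principle gives the claim.

(b) Let $\theta$ be smooth and nonincreasing, equal to 1 on $(-\infty,-1]$ and to 0 on $[1,\infty)$. For $0\le\tau\le\delta$ and $0<\ell<\min(\delta,b-r_c)$, put
\[
\widetilde u=u\,e^{-\tau\theta((r-b)/\ell)},\qquad\widetilde V=\widetilde u''/\widetilde u .
\]
This potential is resonant and equals $V$ for $|r-b|\ge\ell$. At $\tau=\delta$, its pair correlation develops an upward jump as $\ell\to0$. By (a), we can fix $\ell$ so that $\kappa_n(\widetilde V)>\kappa$.

At this fixed $\ell$, the difference $\widetilde V-V$ is continuous in $\tau$ in the supremum norm and vanishes at $\tau=0$. Hence $\kappa_n(\widetilde V)$ is continuous in $\tau$, and some intermediate value gives $\kappa_n(\widetilde V)=\kappa$. \qed
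\end{proof}

Theorems~\ref{T2}(a) and \ref{T3}(b) together give a complete characterization. \emph{Among sequences of resonant local potentials with $u_j\to u$ uniformly, the possible limits of $\kappa_n(V_j)$ are exactly the points of $[\kappa_n(V),\infty]$.}

The potentials of Theorem~\ref{T3}(b) keep the van der Waals tail and the infinite scattering length. Their wave function is at least as suppressed as the original one, and the change can be made at any radius outside the hard core. Even so, each trimer level can be moved through a full Efimov period.

Single wells are also affected. The Lennard-Jones potential with exponents $(2p+2,p+2)$, $p\ge4$, has the well-known resonant solution $u=\exp[-(b/r)^p]$. As $p\to\infty$, $r_e\to2b$ while Theorem~\ref{T3}(a) gives $\kappa_*\to\infty$. The log-concave family $u=\exp[-(b/r)^4-(b/r)^p]$ diverges in the same way with a fixed $-C_6/r^6$ tail. No upper bound on $\kappa_*r_e$ or $\kappa_*r_{\rm vdW}$ can therefore replace the one in Eq.~(\ref{main}).

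The first family tends to the step correlation, to which the separable model of Ref.~\cite{NEU2} assigns the finite value $\kappa_*r_e=0.438$. That value is thus not a property of the pair correlation alone. The divergence is asymptotic and our proof gives no rate, so it does not conflict with calculations at moderate steepness \cite{Moszkowski}. It also does not address the deep-well limit through which Ref.~\cite{NEU2} reaches the step.

In summary, at the first two-body resonance, suppression of the pair wave function guarantees a minimum of three-body binding, $\kappa_*r_e>2/7$, for every single well. A maximum requires a limit on the steepness or depth of the well, and with such a limit we obtain a window that holds for entire classes of cores. The best constant in the lower bound remains open, as does a proof of universality for potentials with many bound states.

\end{document}
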